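\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\pubs}{\mathcal{P}}
\newcommand{\credit}{\varphi}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\EQUAL}{\textsc{Equal}}
\newcommand{\PROV}{\textsc{Provenance}}
\newcommand{\COMPL}{\textsc{Completer}}

\title{\bfseries Which Payment Rules Come from a Reader?\\[0.2em]
A Characterization of Block-Level Attribution for AI Answers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
\citet{mobius2026} show that three ways of paying publishers for an AI-generated answer arise from one model. A reader meets the sources in some order, values a fraction $x$ of the answer at $x^\alpha$, and pays each publisher for the utility it adds. We strengthen this result to a characterization. An arbitrary payment rule arises from the reading model if and only if it satisfies five independent axioms, none of which assumes additivity, continuity, a utility function or a distribution over orders. The central axiom says that once a publisher has filed a fact, its later reporting has no bearing on what is gained or lost by copying that fact. The characterization covers every exponent, every number of publishers from two upward, and timestamps that vary from fact to fact.

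A rule in the family is determined by one number and by how it divides a single fact. This gives a uniqueness theorem for each of the three rules. We also give an exact formula for the whole family and determine the cost of evaluating it under the uniform order. For an integer $\alpha$ the running time has exponent $\alpha$ in the length of the answer, which is optimal under the Strong Exponential Time Hypothesis. For every other $\alpha$, evaluation to a requested number of bits is \#P-hard.
\end{abstract}

\section{Introduction}
\label{sec:intro}

An AI assistant that answers a question about the news draws on facts that many outlets have reported. A marketplace that pays for those facts must decide how to divide the fee. \citet{mobius2026} propose to do so with an index of \emph{blocks}, atomic facts or comments, that lists who carried each block and when. They study three rules. \EQUAL{} shares each block among its publishers, \PROV{} gives it to the earliest, and \COMPL{} pays whoever completes the answer when publishers arrive at random.

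Their main theoretical result (their Propositions~1--5) unifies these rules. Each is a Shapley value, and each is a setting of a \emph{reading model} with two dials: a distribution over reading orders, and the exponent of a utility $u(x)=x^\alpha$.

That result goes in one direction. It shows that the model contains three rules, but a designer also needs to know what the model leaves out. A payment rule could be any function of the index. Why should it be an average of marginal contributions? Why should the utility be a power, and why should the two dials turn independently? Being a Shapley value is no restriction if the game may be chosen freely, since every payment vector is the Shapley value of an additive game.

We answer these questions by deriving the model from properties of the payments.

\paragraph{Contribution 1: An exact characterization of the reading model.}
Our main result, Proposition~\ref{prop:main}, is that a rule belongs to the two-dial family if and only if it satisfies five axioms. Three are of a familiar kind: absent publishers earn nothing, uniformly finer blocks leave payments unchanged, and a stronger position does not lower a publisher's payment. The other two concern the money that moves when one block is copied. This amount does not depend on what the block's existing publishers go on to report about other blocks, and it is only rescaled when one of them adds an exclusive block. No axiom can be dropped.

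\paragraph{Contribution 2: Uniqueness of the three rules.}
The order dial is identified by one-block answers, and the utility dial by the rescaling factor. Each of the three named rules is therefore the only rule with its two readings (Proposition~\ref{prop:unique}). Without timestamps and without the rescaling axiom, the anonymous rules are exactly the Shapley values of arbitrary monotone utilities of coverage (Proposition~\ref{prop:shapley}).

\paragraph{Contribution 3: Exact settlement along the whole dial.}
\citet{mobius2026} have closed forms at $\alpha=1$ and sample random orders at other exponents. We give a formula for every setting of both dials (Proposition~\ref{prop:formula}). For the uniform order, we show that the integers are exactly the tractable exponents, unless \#P problems can be solved in polynomial time (Proposition~\ref{prop:cost}).

\paragraph{Roadmap}
Section~\ref{sec:literature} places the results among earlier work, and Section~\ref{sec:model} sets up the model. Section~\ref{sec:axioms} contains the characterization, Section~\ref{sec:settlement} treats computation, and Section~\ref{sec:conclusion} closes with limitations. Full proofs are in Appendix~\ref{app:proofs}, and Appendix~\ref{app:independence} shows that the axioms are independent.

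\section{Related literature}
\label{sec:literature}

The setting, the reading model and the three rules are due to \citet{mobius2026}. Four other lines of work bear on our results.

\paragraph{Revenue Sharing for Bundles.}
With blocks in the role of visitors and publishers in the role of museums, an answer without timestamps is a museum pass problem. \citet{ginsburgh2003} showed that the equal split is a Shapley value in that problem. \citet{beal2009} and \citet{bergantinos2015,bergantinos2024} axiomatize it, in the last case for music streaming. These characterizations concern one point of the two-dial family, the uniform order with $\alpha=1$. At other exponents payments are not additive over blocks.

\paragraph{Random-Order Values.}
\citet{weber1988} characterizes random-order values by linearity in the game together with efficiency, dummy and monotonicity axioms. \citet{wang1999} and \citet{moulin2003} obtain the corresponding representations by paths and flows on a grid for additive cost sharing. \citet{lee2026} build on Weber's axioms to select order distributions that respect priority. \citet{young1985} replaces additivity in the theorem of \citet{shapley1953} with monotonicity in marginal contributions. In all of these results the game is given. Here the input is an index, and both the game and linearity in it must be derived. Once that is done, we use the flow representation from this literature. Our monotonicity axiom adapts Young's coalitional monotonicity.

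\paragraph{Random Utility.}
Without timestamps, a way of dividing one block is a stochastic choice function. \citet{falmagne1978} determined which such functions come from a random order, and \citet{fiorini2004} proved his theorem with flows. The alternating sums in the last step of our main proof play the role of the Block--Marschak polynomials in that work.

\paragraph{Computing Shapley Values.}
\COMPL{} is the Shapley value of a monotone CNF formula, which is known to be \#P-hard \citep[Lemma~21]{standke2026}. The new cases of Proposition~\ref{prop:cost} are the finite exponents. The proof uses the standard method of interpolating over padded instances, and a variable-splitting reduction in the style of \citet{patrascu2010}.

\section{The Reading Model}
\label{sec:model}

\subsection{Answers and rules}

Fix a set $\pubs$ of $m\ge2$ publishers and a clock with times $1,\dots,\tau$, where $\tau\ge1$. The value $\tau+1$ stands for ``never.'' The \emph{record} of a block is a vector $t\in\{1,\dots,\tau+1\}^{\pubs}$ of filing times whose covering set $\{p:t_p\le\tau\}$ is nonempty. We write $t^b$ and $P_b$ for the record and covering set of block $b$. When $\tau=1$ there are no timestamps, and a record is just a covering set.

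An \emph{answer} $A$ of length $n\ge1$ is a multiset of $n$ records. A \emph{rule} is any function $\credit$ that assigns to each answer nonnegative payments $\credit_p(A)$ summing to one.

\subsection{Reading orders and reading rules}

Call the blocks that $p$ files at time $r$ an \emph{article}; it may be empty. A \emph{state} is a vector $s\in\{0,\dots,\tau\}^{\pubs}$, and it means that each publisher $p$ has been read up to time $s_p$. Block $b$ is unread at $s$ if $s<t^b$, that is, if $s_p<t^b_p$ for every $p$. Let $k_A(s)$ be the number of blocks read at $s$, and let $c_A(s)=k_A(s)/n$. Coverage $c_A$ is zero at the state $0$ and one at $\omega=(\tau,\dots,\tau)$. All other states are \emph{inner}. For a coalition $S$, we write $c_A(S)$ for the fraction of blocks that its members carry.

With $e_p$ the $p$th unit vector, the \emph{step} $(p,s)$ goes from $s$ to $s+e_p$ by reading the next article of $p$. A \emph{reading order} is a path of steps from $0$ to $\omega$. For a distribution $\mu$ over reading orders, let $a^\mu_{p,s}$ be the probability that step $(p,s)$ is taken. Put $u_\alpha(x)=x^\alpha$ for $0<\alpha<\infty$, and let $u_\infty(x)=\ind\{x=1\}$ be the pointwise limit. The \emph{reading rule} with dials $(\mu,\alpha)$ is
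\begin{equation}
\credit^{\mu,\alpha}_p(A)=\sum_{s:\,s_p<\tau}a^\mu_{p,s}
\Bigl[u_\alpha\bigl(c_A(s+e_p)\bigr)-u_\alpha\bigl(c_A(s)\bigr)\Bigr].
\label{eq:reading}
\end{equation}

Two distributions are of particular interest.
\begin{description}
\item[Uniform order.] Permute the publishers uniformly at random and read all the articles of each in turn. Then \eqref{eq:reading} is the Shapley value of $S\mapsto u_\alpha(c_A(S))$. It is \EQUAL{} at $\alpha=1$ and \COMPL{} at $\alpha=\infty$.
\item[Chronological order.] Read the articles by filing time, breaking ties uniformly at random. At $\alpha=1$ this is \PROV{}, with tied first filers sharing equally.
\end{description}

\begin{remark}
Reading orders must be allowed to interleave publishers. If $p$ is first on one shared block and $q$ on another, no ordering of publishers is chronological. Paths contain both the publisher-level and the chronological orders of \citet{mobius2026}.
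\end{remark}

\section{Axioms for Credit Attribution}
\label{sec:axioms}

Which rules have the form \eqref{eq:reading}? We approach the question as an auditor might, by changing one entry of the index and watching the payments.

\subsection{The five axioms}

An \emph{edit} changes one coordinate of one block's record, producing another record. Thus one publisher copies the block, drops it, or files it at a different time. The \emph{effect} of the edit is the resulting change in the payment vector. Publisher $q$ \emph{holds the edited block by time $r$}, where $r\le\tau$, if its timestamp on that block is at most $r$ both before and after the edit.

\begin{description}
\item[(N) Null publisher.] A publisher that carries no block is paid nothing.

\item[(G) Granularity.] For every $\ell\ge1$, replacing each block by $\ell$ blocks with the same record leaves payments unchanged.

\item[(L) Locality.] Suppose $q$ holds the edited block by time $r$. Then the effect of the edit is unchanged when $q$'s timestamp on another block moves from one value in $\{r,\dots,\tau+1\}$ to another.

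\item[(D) Dilution.] There are real numbers $\lambda_1,\lambda_2,\ldots$, each less than one, with the following property. Suppose $q$ holds the edited block by time $r$ in an answer of length $n$. Then appending a block carried by $q$ alone, filed at time $r$, multiplies the effect of the edit by $\lambda_n$.

\item[(M) Monotonicity.] Let $A$ and $A'$ have the same length, and suppose that in both $p$ files only at time $r$. If $c_{A'}(s)\ge c_A(s)$ whenever $s_p\ge r$, and $c_{A'}(s)\le c_A(s)$ whenever $s_p<r$, then $\credit_p(A')\ge\credit_p(A)$.
\end{description}

The last three are easiest to read when $\tau=1$. Suppose $p$ copies a block from $q$. Locality says that the money this moves does not depend on which other blocks of the answer $q$ carries. Dilution says that if $q$ lengthens the answer with an exclusive block, the same transfer takes place on a scale that depends only on the length. Monotonicity says that $p$ does not lose when every coalition containing it can supply at least as much as before and every other coalition at most as much.

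\subsection{The characterization}

A reading rule is local because an edit matters only to a reader who has not yet obtained the block from $q$. Such a reader has seen none of $q$'s later reporting. Our main result is that this feature, together with the other axioms, forces the entire model.

\begin{proposition}[The five axioms characterize the reading model]
\label{prop:main}
A rule satisfies \textup{(N)}, \textup{(G)}, \textup{(L)}, \textup{(D)} and \textup{(M)} if and only if it equals $\credit^{\mu,\alpha}$ for some distribution $\mu$ over reading orders and some $\alpha\in(0,\infty]$.

The exponent is unique, and $\lambda_n=u_\alpha(n/(n+1))$. The step probabilities $a^\mu_{p,s}$ are unique and are determined by the payments on one-block answers. In particular, the range $\alpha\in[1,\infty]$ of \citet{mobius2026} is characterized by the five axioms with $\lambda_1\le1/2$.
\end{proposition}

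\begin{proof}[Proof sketch]
Encode an answer as a monomial with one variable per record, so that a payment becomes a linear functional on polynomials. Locality says that the functional vanishes on the multiples of certain quadratics. A change of variables, with one new variable per state other than $\omega$, shows that these quadratics span all products of variables belonging to distinct inner states. Payments therefore separate into functions of the individual counts $k_A(s)$. The null axiom and the unit budget arrange these functions into flows. Granularity and dilution make all the flows multiples of a single one, with a multiplicative factor, and payments can stay in $[0,1]$ only if that factor is a power. Monotonicity makes the flow nonnegative. Appendix~\ref{app:proofs} gives the details.
\end{proof}

\subsection{Recovering the three rules}

Monotonicity is needed only to exclude negative weights on orders. It can be omitted once we say how a single block is divided.

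\begin{proposition}[One block and one number identify the rule]
\label{prop:unique}
Let $\credit$ satisfy \textup{(N)}, \textup{(G)}, \textup{(L)} and \textup{(D)}. If it agrees on one-block answers with a reading rule whose order distribution is $\mu$, then $\credit=\credit^{\mu,\alpha}$, where $2^{-\alpha}=\lambda_1$. In particular, among rules satisfying these four axioms:
\begin{enumerate}
\item \EQUAL{} is the only one that divides a single block equally among its publishers and has $\lambda_1=1/2$;
\item \PROV{} is the only one that divides a single block equally among its first filers and has $\lambda_1=1/2$;
\item \COMPL{} is the only one that divides a single block equally among its publishers and has $\lambda_1=0$.
\end{enumerate}
\end{proposition}

\subsection{The Shapley value without additivity}

What remains if we give up dilution? Call a rule \emph{anonymous} if relabeling the publishers relabels their payments. For anonymous rules without timestamps, the Shapley value survives and only the shape of the utility is freed.

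\begin{proposition}[Locality gives the Shapley value]
\label{prop:shapley}
Let $\tau=1$. A rule is anonymous and satisfies \textup{(N)}, \textup{(G)}, \textup{(L)} and \textup{(M)} if and only if there is a nondecreasing $u:\Q\cap[0,1]\to[0,1]$, with $u(0)=0$ and $u(1)=1$, such that $\credit(A)$ is the Shapley value of $S\mapsto u(c_A(S))$ for every $A$.

If $m\ge3$, then $u=u_\alpha$ for some $\alpha\in(0,\infty]$ as soon as \textup{(D)} holds with a factor less than one that may depend on the answer, the edit and $q$.
\end{proposition}

\section{Exact Settlement}
\label{sec:settlement}

\subsection{A formula for the whole family}

Proposition~\ref{prop:unique} says that a reading rule can be rebuilt from its one-block payments. We now do so explicitly. Let $\rho_p(t)$ be the payment to $p$ when the answer is a single block with record $t$; it depends on $\mu$ but not on $\alpha$. For a nonempty set $T$ of blocks, let $t^T$ be the coordinatewise minimum of their records, and let $P_T=\bigcup_{b\in T}P_b$. This is what the index would store if it merged the blocks of $T$ into one.

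\begin{proposition}[Every reading rule is a sum over merged blocks]
\label{prop:formula}
For every $\mu$, every $\alpha\in(0,\infty]$ and every answer of length $n$,
\begin{equation}
\credit^{\mu,\alpha}_p(A)=\sum_{T\neq\emptyset}\gamma_{n,|T|}\,\rho_p(t^T),
\qquad
\gamma_{n,j}=\sum_{i=0}^{j}(-1)^{j-i+1}\binom ji u_\alpha\Bigl(1-\frac in\Bigr).
\label{eq:formula}
\end{equation}
If $\alpha$ is an integer, then $\gamma_{n,j}=0$ for $j>\alpha$.
\end{proposition}

At $\alpha=1$ only single blocks contribute, and we recover the formulas for \EQUAL{} and \PROV{}. At the other end of the dial, \eqref{eq:formula} is inclusion--exclusion:
\[
\credit^{\COMPL}_p(A)=\sum_{T\ne\emptyset}(-1)^{|T|+1}\,\frac{\ind\{p\in P_T\}}{|P_T|}.
\]
The number of terms does not depend on the number of publishers. An answer with eleven blocks, about the mean in the data of \citet{mobius2026}, needs 2{,}047 terms and no sampling.

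\subsection{The cost of the utility dial}

For long answers, \eqref{eq:formula} has polynomially many terms when $\alpha$ is an integer. Can another method do better? We use the Strong Exponential Time Hypothesis (SETH) of \citet{impagliazzo2001}: for every $\delta>0$ there is a $w$ such that satisfiability of $w$-CNF formulas in $N$ variables cannot be decided in time $O(2^{(1-\delta)N})$.

\begin{proposition}[The tractable exponents are the integers]
\label{prop:cost}
Fix $\alpha\in(0,\infty]$ and use the uniform order, with the publishers and the answer as input.
\begin{enumerate}
\item If $\alpha$ is an integer, all payments can be computed with $O(n^\alpha m)$ arithmetic operations. If also $\alpha\ge2$ and SETH holds, no algorithm computes a given publisher's payment exactly in time $O(n^{\alpha-\varepsilon}m^C)$, for any constants $\varepsilon>0$ and $C$.
\item For every other $\alpha$, computing a given publisher's payment to within $2^{-L}$, with $L$ given in unary, is \#P-hard under polynomial-time Turing reductions.
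\end{enumerate}
\end{proposition}

\section{Conclusion}
\label{sec:conclusion}

The two dials describe every rule that satisfies the five axioms. A marketplace that accepts the axioms has two decisions left: how to divide one block, and how much a second block dilutes the stakes in the first. A marketplace that wants any other rule must give up an axiom.

The results have limits. The rules we characterize see only covering sets and filing times, so they cannot weigh blocks by importance or accuracy. The axioms compare payments across records and say nothing about how publishers behave in equilibrium. Finally, the lower bounds concern exact or high-precision settlement, and do not prevent sampling to a modest additive error.

\appendix
\section{Proofs}
\label{app:proofs}

\subsection*{Two lemmas}

Fix $n$, and let $F$ be a real function on answers of length $n$. Axiom (L) makes sense for such a function. A \emph{separated form} of $F$ is an identity
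\[
F(A)=f_*+\sum_{s\text{ inner}}f_s\bigl(k_A(s)\bigr),
\]
where $f_*$ is a constant and each $f_s:\{0,\dots,n\}\to\mathbb R$ has $f_s(0)=0$. The first lemma also holds when there is only one publisher.

\begin{lemma}[Locality separates the states]
\label{lem:separate}
\leavevmode
\begin{enumerate}
\item[(i)] Every $F$ has at most one separated form.
\item[(ii)] If $F$ satisfies \textup{(L)}, it has a separated form.
\item[(iii)] Suppose $F$ satisfies \textup{(L)} and is unchanged by every edit in which a given publisher $q$ holds the edited block by time $\tau$. Then $f_s=0$ for every inner $s$ with $s_q<\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a variable $x_t$ for each record $t$, and put $x^A=\prod_b x_{t^b}$. These monomials are a basis of the homogeneous polynomials of degree $n$. We may therefore regard $F$ as a linear functional on that space, with $F(x^A)=F(A)$.

Let $\one$ be the all-ones vector and $|\epsilon|$ the number of ones in $\epsilon$. For each state $s\ne\omega$ define
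\[
y_s=\sum_{\epsilon\in\{0,1\}^{\pubs},\ \epsilon\le s}(-1)^{|\epsilon|}\,x_{s+\one-\epsilon}.
\]
Every subscript is a record, because $s\neq\omega$. Telescoping in each coordinate gives
\[
x_t=\sum_{s<t}y_s .
\]
There are as many records as states other than $\omega$, so this is an invertible linear change of variables.

In the expansion of $x^A=\prod_b\sum_{s<t^b}y_s$, every factor contains $y_0$, and exactly $n-k_A(s)$ factors contain $y_s$. So $y_0^n$ has coefficient $1$, and for inner $s$ and $1\le j\le n$,
\begin{equation}
\text{the coefficient of }y_0^{n-j}y_s^j\text{ in }x^A\text{ is }\binom{n-k_A(s)}{j}.
\label{eq:coefficient}
\end{equation}

(i) Coefficients of distinct monomials in the $y_s$ are linearly independent functionals, and the $x^A$ span the space. Hence the constant $1$ and the functions $A\mapsto\binom{n-k_A(s)}j$ in \eqref{eq:coefficient} are linearly independent. The functions $k\mapsto\binom{n-k}j$ with $0\le j\le n$ are a basis of the functions on $\{0,\dots,n\}$. It follows that in a separated form of the zero function every $f_s$ is constant. Then $f_s=f_s(0)=0$, and $f_*=0$.

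(ii) If $s\neq\omega$ and $s_p>0$, pair the terms of $y_s$ that differ only in $\epsilon_p$. This shows that
\begin{equation}
y_s\text{ is a signed sum of differences }x_t-x_{t-e_p}\text{ with }t\le s+\one\text{ and }t_p=s_p+1.
\label{eq:pairing}
\end{equation}
Let $s$ and $s'$ be distinct inner states. Exchanging them if necessary, choose $q$ with $s_q<s'_q$, and put $r=s_q+1\le\tau$. Apply \eqref{eq:pairing} to $s$, with any $p$ for which $s_p>0$. Each difference is an edit in which $q$ holds the block by time $r$. Apply \eqref{eq:pairing} to $s'$ with the publisher $q$. Each difference moves $q$'s timestamp between $s'_q$ and $s'_q+1$, both of which are at least $r$.

Axiom (L) says that $F$ vanishes on the product of a difference of the first kind, a difference of the second kind, and any monomial of degree $n-2$. Therefore $F$ vanishes on all degree-$n$ multiples of $y_sy_{s'}$. (For $n=1$ there is nothing to check.) By \eqref{eq:coefficient},
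\[
F(A)=F(y_0^n)+\sum_{s\text{ inner}}\ \sum_{j=1}^nF(y_0^{n-j}y_s^j)\binom{n-k_A(s)}j .
\]
Moving constants into $f_*$ gives a separated form.

(iii) If $s$ is inner and $s_q<\tau$, every difference in \eqref{eq:pairing} is an edit in which $q$ holds the block by time $\tau$. So $F$ vanishes on all multiples of $y_s$, and the terms for $s$ in the last display are zero.
\end{proof}

A \emph{flow} assigns a real number, possibly negative, to each step, so that inflow equals outflow at every inner state. Its \emph{value} is the inflow at $\omega$. Each $a^\mu$ is a nonnegative flow of value one. Conversely, the graph of steps is acyclic, so by path decomposition every nonnegative flow of value one equals $a^\mu$ for some $\mu$.

\begin{lemma}[Payments are increments along flows]
\label{lem:flow}
Let $\credit$ satisfy \textup{(N)} and \textup{(L)}. For each $n$ there are unique functions $h^n_{p,s}:\{0,\dots,n\}\to\mathbb R$, one for each step and vanishing at $0$, such that on answers of length $n$
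\begin{equation}
\credit_p(A)=\sum_{s:\,s_p<\tau}\Bigl[h^n_{p,s}\bigl(k_A(s+e_p)\bigr)-h^n_{p,s}\bigl(k_A(s)\bigr)\Bigr].
\label{eq:flow}
\end{equation}
Each vector $h^n(j)$ is a flow, and $h^n(n)$ has value one. If \textup{(G)} also holds, then $h^n(j)=h(j/n)$ for a single function $h$ on $\Q\cap[0,1]$.
\end{lemma}

\begin{proof}
Fix $n$ and omit the superscript. Let $f_{p,*}$ and $f_{p,s}$ be the separated form of $\credit_p$. Collect the terms of \eqref{eq:flow} by state. By Lemma~\ref{lem:separate}(i), \eqref{eq:flow} is equivalent to
\begin{equation}
f_{p,s}=h_{p,s-e_p}-h_{p,s}\quad(s\text{ inner}),
\qquad f_{p,*}=h_{p,\omega-e_p}(n),
\label{eq:system}
\end{equation}
where a step that does not exist has $h=0$.

Write $s=(i,\sigma)$, with $i=s_p$ and $\sigma$ the remaining coordinates, and let $\omega'$ be the top state for $\pubs\setminus\{p\}$. Answers in which $p$ carries nothing are exactly the answers for this smaller set of publishers, and on them $k_A(i,\sigma)=k_A(\sigma)$. By (N), $\credit_p$ vanishes on these answers. Lemma~\ref{lem:separate}(i) for $\pubs\setminus\{p\}$ then gives
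\begin{equation}
\sum_{i=0}^\tau f_{p,(i,\sigma)}=0\quad(\sigma\ne0,\omega'),
\qquad
f_{p,*}+\sum_{i<\tau}f_{p,(i,\omega')}(n)=0.
\label{eq:null}
\end{equation}

For $0\le i<\tau$, the system \eqref{eq:system} forces
\begin{equation}
h_{p,(i,\sigma)}=-\sum_{i'\le i}f_{p,(i',\sigma)}\quad(\sigma\neq0),
\qquad
h_{p,(i,0)}=\sum_{i'>i}f_{p,(i',0)}.
\label{eq:solve}
\end{equation}
All the states on the right are inner. These formulas satisfy the equations of \eqref{eq:system} at the inner states with $i<\tau$ or $\sigma=0$. The remaining equations are those at $(\tau,\sigma)$ with $\sigma\neq0,\omega'$ and the one for $f_{p,*}$, and they are precisely \eqref{eq:null}. This proves existence and uniqueness.

Payments sum to one, so Lemma~\ref{lem:separate}(i) gives $\sum_pf_{p,s}=0$ and $\sum_pf_{p,*}=1$. By \eqref{eq:system}, these say that each $h^n(j)$ is a flow and that $h^n(n)$ has value one.

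Under (G), the functions $j\mapsto h^{\ell n}(\ell j)$ also satisfy \eqref{eq:flow} at length $n$. Uniqueness gives $h^{\ell n}(\ell j)=h^n(j)$, so this quantity depends only on $j/n$.
\end{proof}

\subsection*{Proposition~\ref{prop:main}}

\paragraph{Reading rules satisfy the axioms.}
The increments in \eqref{eq:reading} are nonnegative and sum to one along each path, so $\credit^{\mu,\alpha}$ is a rule. Axioms (N) and (G) are immediate.

Collecting terms gives $\credit^{\mu,\alpha}(A)=\sum_sw_s\,u_\alpha(c_A(s))$, with vectors $w_s$ that depend only on $\mu$. If $q$ holds the edited block by time $r$, the edit changes only terms with $s_q<r$. At those states, moving $q$'s timestamp on another block within $\{r,\dots,\tau+1\}$ leaves coverage unchanged. This gives (L). At the same states, appending the block in (D) multiplies coverage by $n/(n+1)$. Since $u_\alpha$ is multiplicative, (D) holds with $\lambda_n=u_\alpha(n/(n+1))<1$.

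In (M), only steps with $s_p=r-1$ contribute to $\credit_p$. In passing from $A$ to $A'$, coverage weakly rises at the end of each such step and weakly falls at its start. So the payment weakly rises.

\medskip
For the converse, let $\credit$ satisfy (N), (G), (L) and (D), and take $h$ from Lemma~\ref{lem:flow}. Axiom (M) is used only in Step~3.

\paragraph{Step 1: The order separates from the utility.}
Fix publishers $p,q$, not necessarily distinct. For $A$ of length $n$, let $A^q$ be $A$ with one more block, carried by $q$ alone at time $\tau$. The function
\[
F(A)=\credit_p(A^q)-\lambda_n\credit_p(A)
\]
satisfies (L), and by (D) it satisfies the hypothesis of Lemma~\ref{lem:separate}(iii). We have $k_{A^q}(s)=k_A(s)+\ind\{s_q=\tau\}$. So at an inner state with $s_q<\tau$, the component of its separated form is $f^{n+1}_{p,s}-\lambda_nf^n_{p,s}$, and this vanishes on $\{0,\dots,n\}$. Every inner state has some $q$ with $s_q<\tau$. By \eqref{eq:solve},
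\[
h\bigl(j/(n+1)\bigr)=\lambda_n\,h(j/n)\qquad(0\le j\le n).
\]
Put $a=h(1)$, a flow of value one, and let $u(x)$ be the value of the flow $h(x)$. Then $u(0)=0$, and iterating the last display gives
\begin{equation}
h(x)=u(x)\,a,\qquad u(j/n)=\lambda_j\lambda_{j+1}\cdots\lambda_{n-1}\quad(1\le j\le n).
\label{eq:product}
\end{equation}
Any two rationals in $(0,1]$ can be written as $x=i/j$ and $y=j/n$ with integers $1\le i\le j\le n$. Hence $u(xy)=u(x)u(y)$.

\paragraph{Step 2: The utility is a power.}
Take two distinct publishers $p,q$. Let $A_{j,n}$ be the answer with $j$ blocks carried by exactly these two and $n-j$ carried by $q$ alone, all filed at time~1. By (N), we may name the two so that $\credit_p(A_{1,1})\ge1/2$. In $A_{j,n}$, a step of $p$ can change coverage only when $s_p=s_q=0$, and then it moves coverage from $0$ to $j/n$. By \eqref{eq:flow} and \eqref{eq:product},
\[
\credit_p(A_{j,n})=u(j/n)\,\credit_p(A_{1,1}).
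\]
Payments lie in $[0,1]$, so $0\le u\le2$. As $u(x)^\ell=u(x^\ell)\le2$ for all $\ell$, in fact $u\le1$. Multiplicativity now shows that $u$ is nondecreasing.

The rest is the classical argument for monotone multiplicative functions. We have $u(1/2)=\lambda_1\in[0,1)$, so we may define $\alpha\in(0,\infty]$ by $2^{-\alpha}=\lambda_1$. For rational $x\in(0,1)$ and large $\ell$, put $i=\lfloor\ell\log_2(1/x)\rfloor\ge1$. Then $2^{-i-1}\le x^\ell\le2^{-i}$, and so
\[
\lambda_1^{i+1}\le u(x)^\ell\le\lambda_1^{i}.
\]
Taking $\ell$th roots and letting $\ell\to\infty$ gives $u(x)=u_\alpha(x)$. Thus $\credit$ has the form \eqref{eq:reading}, with the flow $a$ in place of $a^\mu$.

\paragraph{Step 3: The flow is nonnegative.}
Fix a step $(p,s)$ and write $s=(r-1,\sigma)$, with $p$'s coordinate first. If $\sigma=0$, consider the one-block answer with record $s+\one$. The only step of $p$ that reveals this block is $(p,s)$. So $a_{p,s}$ is the payment to $p$ and is nonnegative.

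If $\sigma\ne0$, consider the records $s+\one-\epsilon$ with $\epsilon\in\{0,1\}^{\pubs}$, $\epsilon\le s$ and $\epsilon_p=0$. In each of them $p$ files at time $r$. Let $A^+$ consist of those with $|\epsilon|$ even and $A^-$ of those with $|\epsilon|$ odd. The two answers have the same length $d\ge1$.

At a state $(i,\zeta)$ with $i\ge r$, both answers are fully read. If $i<r$, the number of unread blocks in $A^+$ minus the number in $A^-$ is
\[
\prod_{q\ne p}\bigl(\ind\{\zeta_q\le\sigma_q\}-\ind\{\zeta_q\le\sigma_q-1\}\bigr)=\ind\{\zeta=\sigma\}.
\]
When $i<r$ and $\zeta=\sigma$, one block of $A^+$ is unread and no block of $A^-$ is. Therefore (M) applies with $A=A^-$ and $A'=A^+$. The only step of $p$ whose increment differs between the two answers is $(p,s)$, so
\[
0\le\credit_p(A^+)-\credit_p(A^-)=a_{p,s}\bigl(1-u_\alpha(1-1/d)\bigr).
\]
The last factor is positive because $\alpha>0$. Hence $a$ is a nonnegative flow of value one. It equals $a^\mu$ for some $\mu$, and $\credit=\credit^{\mu,\alpha}$.

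\paragraph{Uniqueness.}
If $\credit=\credit^{\mu,\alpha}$, the uniqueness in Lemma~\ref{lem:flow} gives $h(x)=u_\alpha(x)a^\mu$. The value of $h(1/2)$ determines $\alpha$, and \eqref{eq:product} gives $\lambda_n=u_\alpha(n/(n+1))$. The same uniqueness at $n=1$ shows that one-block answers determine $a^\mu=h^1(1)$. \qed

\subsection*{Proposition~\ref{prop:unique}}

By Steps~1 and~2, $\credit$ has the form \eqref{eq:reading} with $2^{-\alpha}=\lambda_1$ and with the flow $a=h^1(1)$. By hypothesis $a^\mu$ also represents $\credit$ on one-block answers. Lemma~\ref{lem:flow} at $n=1$ gives $a=a^\mu$. The three special cases follow by taking the uniform or the chronological order. Proposition~\ref{prop:main} shows that the three rules do satisfy the axioms, with the stated $\lambda_1$. \qed

\subsection*{Proposition~\ref{prop:shapley}}

With $\tau=1$, states are coalitions. The Shapley value of $u\circ c_A$ is anonymous. The verification of (N), (G), (L) and (M) above used only that the utility is nondecreasing and normalized, so it applies to $u$.

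Conversely, take $h$ from Lemma~\ref{lem:flow} and let $u(x)$ be the value of $h(x)$. Then $u(0)=0$ and $u(1)=1$. By anonymity and uniqueness, $h_{p,S}(x)$ depends only on $|S|$ and $x$. The steps leaving coalitions of size $i$ carry total flow $u(x)$, and there are $\binom mi(m-i)$ of them. Hence
\[
h_{p,S}(x)=\frac{|S|!\,(m-1-|S|)!}{m!}\,u(x),
\]
and \eqref{eq:flow} is the Shapley value of $u\circ c_A$. In particular $\credit_p(A_{j,n})=u(j/n)/2$. Raising $j$ raises coverage only for coalitions that contain $p$, so (M) makes $u$ nondecreasing.

Now let $p,q,o$ be distinct publishers, and put $d_n(i)=u((i+1)/n)-u(i/n)$. For $0\le i\le j<n$, take an answer with $i$ blocks exclusive to $p$, $j-i$ exclusive to $o$, and $n-j$ exclusive to $q$. Let $p$ copy one block of $q$. All other publishers are null, so the three-player Shapley formula gives the effect on $(\credit_p,\credit_o)$ as
\[
d_n(i)\,\bigl(\tfrac13,-\tfrac16\bigr)+d_n(j)\,\bigl(\tfrac16,\tfrac16\bigr).
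\]
Appending a block exclusive to $q$ replaces $d_n$ with $d_{n+1}$. The two vectors are linearly independent. The weakened axiom therefore says that $(d_{n+1}(i),d_{n+1}(j))$ is a multiple of $(d_n(i),d_n(j))$, with factor less than one.

The numbers $d_n(0),\dots,d_n(n-1)$ sum to one, so some $d_n(i_0)$ is nonzero. Pairing every index with $i_0$ gives a single $\lambda_n<1$ with $d_{n+1}(i)=\lambda_nd_n(i)$ for all $i<n$. Summing gives $u(j/(n+1))=\lambda_nu(j/n)$ for $j\le n$. This yields \eqref{eq:product}, and Step~2 shows that $u=u_\alpha$. \qed

\subsection*{Proposition~\ref{prop:formula}}

Put $g(y)=1-u_\alpha(1-y/n)$ for $y\in\{0,\dots,n\}$. Then $g(0)=0$, and for $j\ge1$ the number $\gamma_{n,j}$ is the $j$th forward difference of $g$ at $0$. Newton's formula gives $g(y)=\sum_{j=1}^n\gamma_{n,j}\binom yj$. All blocks of $T$ are unread at $s$ exactly when $s<t^T$. Taking $y=n-k_A(s)$, we obtain
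\begin{equation}
1-u_\alpha\bigl(c_A(s)\bigr)=\sum_{T\ne\emptyset}\gamma_{n,|T|}\,\ind\{s<t^T\}.
\label{eq:newton}
\end{equation}
For a single block, \eqref{eq:reading} reads $\rho_p(t)=\sum_{s:\,s_p<\tau}a^\mu_{p,s}\bigl(\ind\{s<t\}-\ind\{s+e_p<t\}\bigr)$. Substituting \eqref{eq:newton} into \eqref{eq:reading} therefore gives \eqref{eq:formula}.

If $\alpha$ is an integer, $g$ is a polynomial of degree $\alpha$. So $\gamma_{n,j}=0$ for $j>\alpha$, and $\gamma_{n,\alpha}=(-1)^{\alpha+1}\alpha!/n^\alpha\neq0$ when $n\ge\alpha$. \qed

\subsection*{Proposition~\ref{prop:cost}}

Timestamps play no role under the uniform order, so take $\tau=1$. The upper bound follows from \eqref{eq:formula}. There are $O(n^\alpha)$ sets $T$ to consider, and each contributes an equal split that takes $O(m)$ operations.

\paragraph{Interpolation.}
Let $B$ be an answer of length $n$ on a set $V$ of $v$ publishers, and put
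\[
G_i=\sum_{T:\,|P_T|=i}\gamma_{n,|T|}\qquad(1\le i\le v).
\]
Add $z$ new publishers, each carrying every block. By \eqref{eq:formula}, each new publisher is paid $\sum_{i=1}^vG_i/(i+z)$. The Cauchy matrix $(1/(i+z))_{1\le i,z\le v}$ is invertible, and its inverse has polynomial bit size. Hence $v$ exact payments determine all the $G_i$ in polynomial time. Likewise, payments accurate to $L+\mathrm{poly}(v)$ bits determine them to $L$ bits.

\paragraph{Integer exponents.}
Let $\alpha\ge2$, and suppose the algorithm in part~1 exists; we may assume $\varepsilon\le1$. Take a $w$-CNF formula in $N\ge\alpha$ variables, without repeated clauses. Split the variables into $\alpha$ groups of nearly equal size. Let $V$ contain one publisher for each clause and one for each group. For each group and each assignment to its variables, create a block carried by that group's publisher and by the clauses that the assignment satisfies. There are $n=O(2^{N/\alpha})$ blocks, and $v$ is polynomial in $N$ for fixed $w$.

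A set $T$ of at most $\alpha$ blocks has $P_T=V$ exactly when it takes one block from each group and these together satisfy the formula. So $G_v$ is the nonzero number $\gamma_{n,\alpha}$ times the number of satisfying assignments. Interpolation decides satisfiability in time $2^{(1-\varepsilon/\alpha)N}\mathrm{poly}(N)$ for every $w$, contradicting SETH.

\paragraph{Other exponents.}
We reduce from counting the vertex covers of a graph, which is \#P-complete \citep{provan1983}. Summing \eqref{eq:newton} over coalitions gives
\[
W(B):=\sum_{S\subseteq V}u_\alpha\bigl(c_B(S)\bigr)=2^v-\sum_{i=1}^v2^{v-i}G_i .
\]
By interpolation, an oracle for payments computes $W(B)$ to any polynomial number of bits. Given a graph on $V$ with $e\ge1$ edges, let $B$ have one block for each edge, carried by its two endpoints. If $\alpha=\infty$, then $W(B)$ is the number of vertex covers and we are done.

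Let $\alpha$ be finite and not an integer. The oracle also supplies $x^\alpha$ to polynomially many bits for polynomially bounded integers $x\ge1$, because $\credit_p(A_{1,x})=x^{-\alpha}/2$. Let $N_j$ be the number of nonempty sets $S\subseteq V$ that meet exactly $j$ edges. We want $N_e$. Form $B_\ell$ by adding to $B$ a further $\ell$ blocks carried by all of $V$. Then
\[
(e+\ell)^\alpha\,W(B_\ell)=\sum_{j=0}^eN_j\,(j+\ell)^\alpha .
\]
Put $K=\lfloor\alpha\rfloor+1$, and take the $K$th forward difference $\Delta^K$ in $\ell$ at $\ell=1,\dots,e+1$. This gives the vector $H\,(N_0,\dots,N_e)^{\top}$ to any polynomial number of bits, where
\[
H_{ij}=\Delta^Kx^\alpha\big|_{x=i+j+1}\qquad(0\le i,j\le e).
\]

It remains to bound $H^{-1}$. The $K$th derivative of $x^\alpha$ is
\[
C_\alpha\int_0^\infty\exp(-x\theta)\,\theta^{K-\alpha-1}\,d\theta,
\qquad
C_\alpha=\frac{\alpha(\alpha-1)\cdots(\alpha-K+1)}{\Gamma(K-\alpha)} .
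\]
Here $C_\alpha>0$ because $\alpha$ is not an integer. The $K$th difference is the integral of the $K$th derivative at $x+\xi_1+\dots+\xi_K$ over $\xi\in[0,1]^K$. Carrying out that integral and substituting $z=\exp(-\theta)$ gives
\[
H_{ij}=C_\alpha\int_0^1z^{i+j}\,(1-z)^K\bigl(\ln(1/z)\bigr)^{-\alpha-1}\,dz .
\]
The weight multiplying $z^{i+j}$ is positive, and on $[1/4,1/2]$ it is at least some $\kappa>0$ that depends only on $\alpha$. So $H-\kappa H^0$ is positive semidefinite, where $H^0_{ij}=\int_{1/4}^{1/2}z^{i+j}\,dz$. The matrix $H^0$ is positive definite and has rational entries of $O(e)$ bits, so its inverse has norm at most $2^{\mathrm{poly}(e)}$. It follows that $H$ is invertible and $\|H^{-1}\|\le2^{\mathrm{poly}(e)}$.

The $N_j$ are integers between $0$ and $2^v$. Polynomially many bits of $H$ and of $H\,(N_0,\dots,N_e)^{\top}$ therefore suffice to recover them by solving the system and rounding. \qed

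\section{Independence of the Axioms}
\label{app:independence}

For each axiom we give a rule with $\tau=1$ that violates it and satisfies the other four.

\begin{description}
\item[Without (N).] Pay every publisher $1/m$. Every edit has zero effect, and the other axioms hold trivially.

\item[Without (G).] Pay the Shapley value of $S\mapsto(2^{k_A(S)}-1)/(2^n-1)$. The verification for reading rules gives (N), (L) and (M), and it gives (D) with $\lambda_n=(2^n-1)/(2^{n+1}-1)$. But $p$ receives $1/6$ in $A_{1,2}$ and $1/10$ in $A_{2,4}$.

\item[Without (L).] Let $m=2$, and put $x=c_A(\{1\})=i/n$ and $y=c_A(\{2\})=j/n$, so that $x+y\ge1$. Pay $\credit_1=x^2+(1-x)(1-y)$ and $\credit_2=1-\credit_1$. These lie in $[0,1]$ and satisfy (N) and (G). On this domain $\credit_1$ is nondecreasing in $x$ and nonincreasing in $y$, which gives (M). A copy by publisher~1 changes $\credit_1$ by $(2i+1-(n-j))/n^2$, and a copy by publisher~2 changes it by $-(n-i)/n^2$. Each numerator is unchanged when the other publisher appends an exclusive block, so (D) holds. The first effect depends on $j$, so (L) fails.

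\item[Without (D).] Average \EQUAL{} and \COMPL{}. Averaging preserves the other four axioms. For $x=j/n<1$, publisher $p$ receives $x/4$ in $A_{j,n}$, and it receives $1/2$ in $A_{1,1}$. No reading rule does this, so (D) fails by Proposition~\ref{prop:main}.

\item[Without (M).] Let $m=3$. Divide each block's $1/n$ equally among its publishers, except that a block carried by all three goes to publisher~1. This rule treats blocks separately and satisfies (N), (G), (L) and (D). In a one-block answer carried by all three, the withdrawal of publisher~3 lowers the payment to publisher~1 from $1$ to $1/2$, contrary to (M).
\end{description}

\end{document}
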